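\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\G}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\E}{\mathbb E}
\newcommand{\Rx}{\mathrm{Rx}}
\newcommand{\nm}{n_{\max}}

\begin{document}

\title{A Short Proof for the Blind MIMOME Wiretap Channel with Delayed CSIT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a multi-antenna Gaussian wiretap channel with fast fading and several eavesdroppers. The transmitter learns the legitimate channel one time slot late, and never learns the channels of the eavesdroppers. Lashgari and Avestimehr determined the secure degrees of freedom (SDoF) of this network for every antenna configuration. Their converse combines four entropy inequalities, the deepest of which is proved by passing to a deterministic channel and counting aligned image sets. We give a short, self-contained proof of their theorem. Our converse rests on one inequality, which compares an arbitrary channel with a random one and is proved directly in the Gaussian model from the inequalities of Gibbs and Jensen. Applied to a whole codeword, it accounts for the absence of eavesdropper channel knowledge. Applied to one time slot, it accounts for the delay. No discretization, counting or channel symmetry is needed. On the achievability side, we verify the known schemes by exhibiting one explicit minor for each receiver.
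\end{abstract}

\section{Introduction}

The wiretap channel \cite{Wyner,CK} is the basic model for sending a message to one receiver while hiding it from another. With Gaussian noise and a single antenna at each node, its secrecy capacity stays bounded as the power grows \cite{LH}. With several transmit antennas, the capacity can grow like the logarithm of the power. The coefficient of this logarithm, called the secure degrees of freedom (SDoF), depends strongly on the channel state information at the transmitter (CSIT).

Under fast fading, CSIT is outdated by the time it arrives. Yang et al.\ \cite{YangISIT,Yang} showed that it is nevertheless useful for secrecy, and found the SDoF when both receivers supply delayed CSIT. They also gave bounds for a transmitter that is \emph{blind} to the eavesdropper. Lashgari and Avestimehr \cite{LA} then solved the blind problem for all numbers of antennas; for single-antenna receivers see also \cite{MTU}.

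Most of the work in \cite{LA} is in the converse. Its central tool is the Least Alignment Lemma, a multi-antenna version of an inequality of Davoodi and Jafar \cite{DJ}. The proof of that lemma replaces the channel by a deterministic one, forces the input to be a function of one of the outputs, and bounds the expected size of the aligned image sets. The converse also needs two inequalities derived from channel symmetry, and a fourth inequality for conditional entropies at three receivers. The later treatments of such bounds that we know either develop aligned image sets further \cite{DJsum} or quote the Least Alignment Lemma \cite{MU}.

In this work we prove the full theorem of \cite{LA} without these tools. There are two simplifications. The first is the Projection Lemma (Lemma \ref{projection}). It says that, at high power, a channel of rank $r$ conveys at most $r/\ell$ times as much information as $\ell\le r$ antennas whose channels are random and independent of the input. Its proof is to compare both sides with one average of the distances between two independent inputs. The second simplification is to lend antennas of the eavesdropper to the legitimate receiver until the latter has at least as many. This removes the three-receiver inequality, and one chain of inequalities covers both orderings of the antenna numbers. The transmission schemes are those of \cite{Yang,LA}; we only supply a direct verification.

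The idea of the Projection Lemma comes from fractal geometry, where projections have been studied through potentials since Kaufman \cite{Kaufman}; see \cite{HK} for information dimension. The closest antecedent is the theory of dimension profiles \cite{FH,Falconer}, in which one truncated power kernel bounds every projection from above and a random projection from below. Our lemma is a version of this principle for mutual information, with an error linear in the block length. Its proof uses the Jensen bound on the entropy of a mixture \cite{Huber,KT} and an auxiliary output density, as in \cite{LM}. The bounded density of the fading enters as in \cite{DJ}, by making it unlikely that distant inputs have nearby images.

{\bf Notation.} Vectors carry arrows, $[\vec a;\vec b]$ is $\vec a$ stacked on $\vec b$, and $\|\cdot\|$ is the Euclidean norm or the associated operator norm. A superscript collects time slots, as in $\vec x^{\,t}=(\vec x(1),\ldots,\vec x(t))$. Logarithms are natural, and $[x]^+=\max(x,0)$.

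\section{System Model and Main Results}

A transmitter with $m$ antennas is heard by receivers $\Rx_1,\ldots,\Rx_{k+1}$ with $n_1,\ldots,n_{k+1}$ antennas. The legitimate receiver is $\Rx_1$ and the others are eavesdroppers. Let $\Rx_{\max}$ be an eavesdropper with the largest number $\nm$ of antennas. In time slot $t$ the transmitter sends $\vec x(t)\in\mathbb C^m$, and $\Rx_j$ observes
\begin{equation}
\vec y_j(t)=G_j(t)\vec x(t)+\vec z_j(t),\qquad \vec z_j(t)\sim\CN(0,I_{n_j}).
\end{equation}
All noise vectors and channel coefficients are mutually independent. The coefficients have modulus at most $d_{\max}$ and a common density on $\mathbb C$ bounded by $f_{\max}$. We write $\G(t)$ for all the coefficients of slot $t$. The power constraint is $\E\|\vec x^{\,n}\|^2\le np$. As in \cite{LA}, the fading law may vary with $p$, provided that $d_{\max}$ is fixed and $f_{\max}=o(\log p)$.

\begin{definition}\label{code}
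A code of length $n$ has a message $W$, uniform on a finite set $\mathcal W$, and private randomness $U$ at the transmitter. These are independent of each other, of the channels and of the noise. The input $\vec x(t)$ is a function of $(W,U,G_1^{t-1})$, and the estimate $\hat W$ is a function of $(\vec y_1^{\,n},\G^n)$. The rate is $R=\frac1n\log|\mathcal W|$.
\end{definition}

\begin{definition}\label{sdof}
A number $d$ is achievable if there are codes, indexed by $p$ and $n$, such that $\Pr(\hat W\ne W)\to0$ as $n\to\infty$ for each $p$, and
\begin{align}
\liminf_{p\to\infty}\liminf_{n\to\infty}\frac{R}{\log p}&\ge d,\label{rate}\\
\limsup_{p\to\infty}\limsup_{n\to\infty}\frac{I(W;\vec y_j^{\,n}|\G^n)}{n\log p}&=0,\qquad 2\le j\le k+1.\label{secrecy}
\end{align}
The SDoF is the supremum of the achievable numbers.
\end{definition}

\begin{remark}
The displayed definitions in \cite{LA} leave $U$ and the conditioning on $\G^n$ in (\ref{secrecy}) implicit. The proofs there use both, the former as artificial noise, so we have written them out.
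\end{remark}

\begin{theorem}[Lashgari and Avestimehr \cite{LA}]\label{main}
With $\bar m=\min(m,n_1+\nm)$ and $\bar n=\min(n_1,\nm)$,
\begin{equation}
\mathrm{SDoF}=
\begin{cases}
[m-\nm]^+ & \text{if } m\le\max(n_1,\nm),\\[1mm]
\dfrac{n_1(\bar m-\nm)}{\bar m-\nm+\bar n} & \text{if } m>\max(n_1,\nm).
\end{cases}
\end{equation}
\end{theorem}

In the second case we abbreviate $\delta=\bar m-\nm$, so that $1\le\delta\le n_1$ and the claimed value is $n_1\delta/(\delta+\bar n)$. Section \ref{ach} proves achievability and Section \ref{conv} proves the converse. Apart from elementary facts about entropy and determinants, we use only Fano's inequality and Shannon's random coding theorem.

\section{Proof of Achievability}\label{ach}

Each scheme works on a block of $b$ slots. It sends linear combinations of artificial noise symbols $\vec u$ and information symbols $\vec v$, all i.i.d.\ $\CN(0,cp)$. The coefficients are bounded, so a small constant $c>0$ keeps the mean power below $p/4$. Over a block, $\Rx_j$ observes $\vec y_j^{\,b}=L_j[\vec u;\vec v]+\vec z_j^{\,b}$, where the matrix $L_j$ is a bounded function of $\G^b$. Let $L_j'$ consist of the columns of $L_j$ that multiply $\vec u$. In the identity
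\begin{equation}\label{split}
I(\vec v;\vec y_j^{\,b}|\G^b)=I(\vec u,\vec v;\vec y_j^{\,b}|\G^b)-I(\vec u;\vec y_j^{\,b}|\vec v,\G^b)=J(L_j)-J(L_j'),
\end{equation}
we have put $J(L)=\E\log\det[I+cpLL^H]$.

Call a minor \emph{regular} if, up to sign, it is a product of determinants of square matrices, each of which is filled with distinct channel coefficients.

\begin{lemma}\label{minor}
Let $L$ be $L_j$ or $L_j'$. If $L$ always has rank at most $q$, then $J(L)\le q\log p+o(\log p)$. If $L$ has a regular minor of order $q$, then $J(L)\ge q\log p-o(\log p)$.
\end{lemma}

\begin{proof}
By the Cauchy--Binet formula, $\det[I+cpLL^H]=\sum_M(cp)^{\mathrm{order}(M)}|\det M|^2$, where $M$ runs over the square submatrices of $L$, including the empty one. This gives the first claim.

For the second, keep only the regular minor. A channel coefficient $g$ satisfies $\Pr(\pi f_{\max}|g-a|^2\le\tau)\le\tau$ for all $a\in\mathbb C$ and $\tau>0$. Hence $\E\log|g-a|^2\ge-\log(\pi ef_{\max})$. Let $M_i$ be an $i\times i$ matrix of distinct coefficients, with last diagonal entry $g$ and leading submatrix $M_{i-1}$. When $M_{i-1}$ is invertible, $\det M_i=(g-a)\det M_{i-1}$ with $a$ determined by the entries other than $g$. By induction, $\E\log|\det M_i|^2\ge-i\log(\pi ef_{\max})\ge-o(\log p)$.
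\end{proof}

We will show that each scheme satisfies, for an appropriate $q>0$,
\begin{equation}\label{goal}
I(\vec v;\vec y_1^{\,b}|\G^b)\ge q\log p-o(\log p),\qquad I(\vec v;\vec y_{\max}^{\,b}|\G^b)=o(\log p).
\end{equation}
The second bound then holds for every eavesdropper, since $\Rx_j$ is statistically the same as $n_j$ of the antennas of $\Rx_{\max}$.

To see that (\ref{goal}) makes $q/b$ achievable, use $n'=\lfloor n/b\rfloor$ blocks with fresh artificial noise in each. This gives a memoryless channel from $\vec v$ to $(\vec y_1^{\,b},\G^b)$. Draw a codebook $\mathcal C$ i.i.d.\ from the law of $\vec v$, at rate $I(\vec v;\vec y_1^{\,b}|\G^b)-1$ per block. As this rate is below the mutual information, the random coding theorem \cite{Gallager} says that the mean error probability tends to zero. By data processing, the mean leakage satisfies
\[
I(W;\vec y_j^{\,n}|\G^n,\mathcal C)\le I(\vec v^{\,n'};\vec y_j^{\,n}|\G^n)=n'I(\vec v;\vec y_j^{\,b}|\G^b)=n\cdot o(\log p).
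\]
By Markov's inequality, there is a codebook whose error probability, power and total leakage are each at most four times their mean. These codebooks satisfy Definition \ref{sdof} with $d=q/b$.

\subsection{Case of $m\le\max(n_1,\nm)$}

The claimed value is zero unless $\nm<m\le n_1$. In that range we follow \cite{Yang}: take $b=1$ and send $[\vec u;\vec v]$ with $\vec u\in\mathbb C^{\nm}$ and $\vec v\in\mathbb C^{m-\nm}$. Then $L_j=G_j(1)$, so every minor is regular. The matrices $L_1$ and $L_{\max}'$ have minors of order $m$ and $\nm$ respectively, while $L_1'$ and $L_{\max}$ have rank at most $\nm$. Lemma \ref{minor} and (\ref{split}) give (\ref{goal}) with $q=m-\nm$.

\subsection{Case of $m>\max(n_1,\nm)$}

We use the scheme of \cite{LA}, which has $b=\bar n+\delta$ and employs only the first $\bar m$ transmit antennas.

\underline{Phase 1:} In slot $t=1,\ldots,\bar n$, send artificial noise $\vec u(t)\in\mathbb C^{\bar m}$. For $i=1,\ldots,\delta$, let $a_i(t)$ be the noiseless output of antenna $i$ of $\Rx_1$. Delayed CSIT lets the transmitter compute these numbers before the next phase.

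\underline{Phase 2:} In slot $\bar n+i$, for $i=1,\ldots,\delta$, send
\[
[a_i(1);\ldots;a_i(\bar n);\vec 0\,]+[\vec v(i);\vec 0\,],\qquad \vec v(i)\in\mathbb C^{n_1}.
\]

Consider $\Rx_1$. When $\vec v=\vec 0$, its noiseless outputs in Phase 2 are linear functions of those in Phase 1. So $L_1'$ has rank at most $n_1\bar n$. In $L_1$, keep the columns of $\vec v$ and of the first $n_1$ entries of each $\vec u(t)$. The result is block triangular, and its $t$-th diagonal block consists of the first $n_1$ columns of $G_1(t)$. So $L_1$ has a regular minor of order $n_1(\bar n+\delta)$.

Consider $\Rx_{\max}$. Only $n_1$ transmit antennas are active in Phase 2, so $L_{\max}$ has rank at most $\bar n\nm+\delta\bar n=\bar n\bar m$. In $L_{\max}'$, keep all rows of Phase 1 and the first $\bar n$ rows of each slot of Phase 2. Up to a reordering of coordinates, this square matrix is the composition of two maps.
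\begin{itemize}
\item The first sends each $\vec u(t)$ to the $\nm$ noiseless outputs of $\Rx_{\max}$ in slot $t$, together with $a_1(t),\ldots,a_\delta(t)$. For each $t$ this is an $\bar m\times\bar m$ matrix of distinct coefficients.
\item The second multiplies each $[a_i(1);\ldots;a_i(\bar n)]$ by the leading $\bar n\times\bar n$ submatrix of $G_{\max}(\bar n+i)$, and fixes the other coordinates.
\end{itemize}
So $L_{\max}'$ has a regular minor of order $\bar n\bar m$.

Lemma \ref{minor} and (\ref{split}) now give (\ref{goal}) with $q=n_1\delta$. Hence $n_1\delta/(\delta+\bar n)$ is achievable.

\section{Proof of Converse for Theorem \ref{main}}\label{conv}

We first state the inequality on which the converse rests. Put $F=2+2mf_{\max}$, and note that $\log F=o(\log p)$.

\begin{lemma}[Projection Lemma]\label{projection}
Let $r\ge\ell\ge1$ be integers and let $s>r$ be real. Let $\vec x^{\,n}$ be any random sequence in $\mathbb C^m$ with finite second moment, and let
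\[
\vec y_A(t)=A(t)\vec x(t)+\vec z_A(t),\qquad \vec y_B(t)=B(t)\vec x(t)+\vec z_B(t),\qquad t=1,\ldots,n.
\]
Here the $A(t)$ are deterministic matrices of rank at most $r$ and norm at most $D$. The $B(t)$ are $\ell\times m$ matrices whose entries are all independent, with densities at most $f_{\max}$. The noise entries are i.i.d.\ $\CN(0,1)$, and $\vec x^{\,n}$, $B^n$ and the noise are independent. Then
\begin{equation}\label{projineq}
I(\vec x^{\,n};\vec y_A^{\,n})\le\frac s\ell\,I(\vec x^{\,n};\vec y_B^{\,n}|B^n)+n(C+s\log F),
\end{equation}
where $C$ depends only on $r$, $s$ and $D$.
\end{lemma}

Lemma \ref{projection} is proved in Appendix \ref{appA}.

\begin{remark}
The error term in (\ref{projineq}) does not depend on the law of the input, not even on its power. We may therefore apply the lemma to conditional laws and average the results.
\end{remark}

Fix codes that achieve $d$, and disregard all eavesdroppers but $\Rx_{\max}$. For quantities depending on $n$ and $p$, write
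\[
\alpha\lesssim\beta\qquad\text{if}\qquad\limsup_{p\to\infty}\limsup_{n\to\infty}\frac{\alpha-\beta}{n\log p}\le0 .
\]
Let $\cR$ and $\cE$ be the sets of antennas of $\Rx_1$ and $\Rx_{\max}$. For $\cS\subseteq\cR\cup\cE$, with output $\vec y_{\cS}$, define
\[
T(\cS)=I(\vec x^{\,n};\vec y_{\cS}^{\,n}|\G^n),\qquad N(\cS)=I(\vec x^{\,n};\vec y_{\cS}^{\,n}|W,\G^n).
\]
These measure the total signal and the artificial noise received at $\cS$, and both increase with $\cS$. The output depends on $W$ only through $(\vec x^{\,n},\G^n)$. This and the Gaussian bound on entropy give
\begin{equation}\label{basic}
I(W;\vec y_{\cS}^{\,n}|\G^n)=T(\cS)-N(\cS),\qquad 0\le N(\cS)\le T(\cS)\le n|\cS|\log(1+md_{\max}^2p).
\end{equation}
Fano's inequality and the secrecy condition (\ref{secrecy}) therefore read
\begin{align}
nR&\lesssim T(\cS)-N(\cS)\qquad\text{whenever }\cS\supseteq\cR,\label{fano}\\
T(\cE)&\lesssim N(\cE)\le N(\cR\cup\cE).\label{sec}
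\end{align}

The eavesdropper's channels are independent of the entire codeword. Using Lemma \ref{projection} on all $n$ slots at once gives the following.

\begin{proposition}[No CSIT]\label{blind}
If an integer $r\ge\nm$ satisfies $r\ge\min(m,|\cS|)$, then $T(\cS)\lesssim\frac r{\nm}T(\cE)$.
\end{proposition}

Every channel in slot $t$ is independent of the input in that slot and of the past. Using Lemma \ref{projection} on one slot at a time gives the following.

\begin{proposition}[Delayed CSIT]\label{delayed}
Let $\emptyset\ne\cS\subseteq\cS'$. If an integer $r\ge|\cS|$ satisfies $r\ge\min(m,|\cS'|)$, then $N(\cS')\lesssim\frac r{|\cS|}N(\cS)$.
\end{proposition}

The conditioning needed for both propositions is written out in Appendix \ref{appB}. Inequalities of these two kinds are known from \cite{LA,MU} and \cite{VV,Yang} respectively; the point here is their common elementary source.

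\subsection{Proof of Converse for $m\le\max(n_1,\nm)$}

As in \cite{Yang}, we give the eavesdropper's output to $\Rx_1$. Let $r=\max(m,\nm)$. By (\ref{fano}), (\ref{sec}), Proposition \ref{blind} and (\ref{basic}),
\[
nR\lesssim T(\cR\cup\cE)-T(\cE)\lesssim\Big(\frac r{\nm}-1\Big)T(\cE)\lesssim[m-\nm]^+\,n\log p .
\]
By (\ref{rate}), $d\le[m-\nm]^+$.

\subsection{Proof of Converse for $m>\max(n_1,\nm)$}

Let $\hat n=\max(n_1,\nm)$, so that $\hat n\le\bar m$ and $\hat n\bar n=n_1\nm$. Enlarge $\cR$ to a set $\cR^+$ of exactly $\hat n$ antennas by adding $\hat n-n_1$ antennas of $\cE$. Then
\[
T(\cR^+)\overset{(a)}{\lesssim}\frac{\hat n}{\nm}T(\cE)
\overset{(\ref{sec})}{\lesssim}\frac{\hat n}{\nm}N(\cR\cup\cE)
\overset{(b)}{\lesssim}\frac{\bar m}{\nm}N(\cR^+),
\]
where (a) is Proposition \ref{blind} with $r=\hat n$, and (b) is Proposition \ref{delayed} with $r=\bar m$. Consequently
\begin{equation}\label{need}
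nR\overset{(\ref{fano})}{\lesssim}T(\cR^+)-N(\cR^+)\lesssim\frac\delta{\nm}N(\cR^+)
\overset{(c)}{\lesssim}\frac\delta{\nm}\cdot\frac{\hat n}{n_1}N(\cR)=\frac\delta{\bar n}N(\cR),
\end{equation}
where (c) is Proposition \ref{delayed} with $r=\hat n$. Thus secrecy forces a proportional amount of artificial noise onto the legitimate receiver. That noise shares $n_1$ dimensions with the message: by (\ref{fano}) and (\ref{basic}),
\begin{equation}\label{room}
nR\lesssim n_1n\log p-N(\cR).
\end{equation}
Adding $\bar n$ times (\ref{need}) to $\delta$ times (\ref{room}) gives $(\bar n+\delta)nR\lesssim n_1\delta\,n\log p$. By (\ref{rate}), $d\le n_1\delta/(\delta+\bar n)$, and Theorem \ref{main} is proved. \qed

\section{Conclusion}

We have reproved the SDoF formula for the blind MIMOME wiretap channel with delayed CSIT, for all antenna configurations and arbitrary encoders. Missing CSIT and delayed CSIT are handled by the same inequality, applied on two time scales. Since antennas are never exchanged with one another, the converse does not use the fact that the channel coefficients have a common law. Independence and the bounds $d_{\max}$ and $f_{\max}$ suffice. It would be interesting to know whether the finer sum-set inequalities of \cite{DJsum} have equally direct proofs.

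\appendices

\section{Proof of Projection Lemma (Lemma \ref{projection})}\label{appA}

Let $\vec w^{\,n}$ be a copy of $\vec x^{\,n}$ that is independent of everything else, and let $\E_w$ denote expectation over this copy alone. Put
\[
\vec\Delta(t)=\vec x(t)-\vec w(t),\qquad
\rho=\prod_{t=1}^n\big(1+\|\vec\Delta(t)\|\big)^{-2},\qquad
\Phi=-\E\log\E_w[\rho^\ell].
\]
We compare both mutual informations with $\Phi$. All the entropies below are finite, because the outputs have finite second moments and contain independent Gaussian noise.

\subsection{Lower Bound for the Random Channel}

Let $\vec g$ be a row of $B(t)$. For fixed $\vec\Delta\in\mathbb C^m$ and $z\in\mathbb C$, put $\theta=\E\big[\pi^{-1}e^{-|\vec g\vec\Delta+z|^2}\big]\le1$. If $\vec\Delta\ne\vec0$, let $\Delta_i$ be its entry of largest modulus. Integrating first over $g_i$ gives $\theta\le f_{\max}/|\Delta_i|^2\le mf_{\max}/\|\vec\Delta\|^2$. Since $(1+\|\vec\Delta\|)^2\le2+2\|\vec\Delta\|^2$, the two bounds yield
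\begin{equation}\label{row}
\theta\le F\,(1+\|\vec\Delta\|)^{-2}.
\end{equation}
The density of $\vec y_B^{\,n}$ given $B^n$, evaluated at the actual output, is
\[
\varphi=\E_w\prod_{t=1}^n\pi^{-\ell}e^{-\|B(t)\vec\Delta(t)+\vec z_B(t)\|^2}.
\]
Applying (\ref{row}) to each of the $n\ell$ independent rows gives $\E[\varphi|\vec x^{\,n}]\le F^{n\ell}\,\E_w[\rho^\ell]$. By Jensen's inequality,
\[
h(\vec y_B^{\,n}|B^n)=-\E\log\varphi\ge-\E\log\E[\varphi|\vec x^{\,n}]\ge\Phi-n\ell\log F .
\]
Subtracting the entropy $n\ell\log(\pi e)$ of the noise, we obtain
\begin{equation}\label{lower}
\Phi\le I(\vec x^{\,n};\vec y_B^{\,n}|B^n)+n\ell\log(\pi eF).
\end{equation}

\subsection{Upper Bound for the Arbitrary Channel}

We may assume that each $A(t)$ has exactly $r$ rows. Indeed, mutual information is unchanged if we rotate each output by a unitary matrix and then delete or append coordinates of pure noise.

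Since $s>r$, there is a constant $\kappa>0$ such that $\kappa(1+\|\vec y\|)^{-2s}$ is a probability density on $\mathbb C^r$. Hence
\[
\psi(\vec y^{\,n})=\E_w\prod_{t=1}^n\kappa\big(1+\|\vec y(t)-A(t)\vec w(t)\|\big)^{-2s}
\]
is a probability density on $\mathbb C^{rn}$. By the triangle inequality,
\[
1+\|\vec y_A(t)-A(t)\vec w(t)\|\le\big(1+D+\|\vec z_A(t)\|\big)\big(1+\|\vec\Delta(t)\|\big).
\]
Also $\E_w[\rho^s]\ge(\E_w[\rho^\ell])^{s/\ell}$ by Jensen's inequality, because $s\ge\ell$. Therefore
\[
\psi(\vec y_A^{\,n})\ge\big(\E_w[\rho^\ell]\big)^{s/\ell}\prod_{t=1}^n\kappa\big(1+D+\|\vec z_A(t)\|\big)^{-2s}.
\]
The noise has positive entropy, so Gibbs' inequality gives
\begin{equation}\label{upper}
I(\vec x^{\,n};\vec y_A^{\,n})\le h(\vec y_A^{\,n})\le-\E\log\psi(\vec y_A^{\,n})\le\frac s\ell\,\Phi+nC_0,
\end{equation}
where $C_0=2s\,\E\log(1+D+\|\vec z_A(1)\|)-\log\kappa$. Substituting (\ref{lower}) into (\ref{upper}) proves (\ref{projineq}) with $C=C_0+s\log(\pi e)$. \qed

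\section{Proof of Propositions \ref{blind} and \ref{delayed}}\label{appB}

The channel matrix of any $\cS\subseteq\cR\cup\cE$ has rank at most $\min(m,|\cS|)$ and norm at most $D=d_{\max}\sqrt{m(n_1+\nm)}$. Fix $s>r$.

\subsection{Proof of Proposition \ref{blind}}

Fix a realization of $\G^n$. Apply Lemma \ref{projection} to the conditional law of $\vec x^{\,n}$, with $A(t)$ the realized channel matrix of $\cS$ and with $B^n$ a fresh copy of $G_{\max}^n$. Then average over $\G^n$. The left side of (\ref{projineq}) averages to $T(\cS)$. Since $G_{\max}^n$ is independent of $(\vec x^{\,n},G_1^n)$, the conditional law of the input depends only on $G_1^n$, and the mutual information on the right averages to $T(\cE)$. Thus
\[
T(\cS)\le\frac s{\nm}T(\cE)+n(C+s\log F).
\]
By (\ref{basic}) and $\log F=o(\log p)$, it follows that
\[
\limsup_{p\to\infty}\limsup_{n\to\infty}\frac{T(\cS)-\frac r{\nm}T(\cE)}{n\log p}\le s-r .
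\]
Now let $s$ decrease to $r$. \qed

\subsection{Proof of Proposition \ref{delayed}}

As is usual for delayed CSIT \cite{VV,Yang}, we condition on the past of the larger set of antennas. Let $Q_t=(W,\G^{t-1},\vec y_{\cS'}^{\,t-1})$. For $\mathcal V\in\{\cS,\cS'\}$, the chain rule gives
\begin{equation}\label{chain}
N(\mathcal V)=\sum_{t=1}^n\Big(h\big(\vec y_{\mathcal V}(t)\big|\vec y_{\mathcal V}^{\,t-1},W,\G^t\big)-|\mathcal V|\log(\pi e)\Big)
\ge\sum_{t=1}^nI\big(\vec x(t);\vec y_{\mathcal V}(t)\big|Q_t,\G(t)\big).
\end{equation}
In the first step we dropped the channels after slot $t$, which are independent of everything up to that slot. The second step holds because conditioning reduces entropy, and it is an equality for $\mathcal V=\cS'$.

Fix a realization of $(Q_t,\G(t))$. Apply Lemma \ref{projection} with $n=1$ to the conditional law of $\vec x(t)$, with $A$ the realized channel matrix of $\cS'$ and with $B$ a fresh copy of the channel matrix of $\cS$. Since $\G(t)$ is independent of $(\vec x(t),Q_t)$, this conditional law depends only on $Q_t$. Averaging therefore gives
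\[
I\big(\vec x(t);\vec y_{\cS'}(t)\big|Q_t,\G(t)\big)\le\frac s{|\cS|}\,I\big(\vec x(t);\vec y_{\cS}(t)\big|Q_t,\G(t)\big)+C+s\log F .
\]
Summing over $t$ and using (\ref{chain}), we obtain $N(\cS')\le\frac s{|\cS|}N(\cS)+n(C+s\log F)$. As in the previous proof, we take limits using (\ref{basic}) and let $s$ decrease to $r$. \qed

\end{document}
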